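\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.0cm,textheight=22.0cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\expect}{{\mathbb E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[An elementary bound for analytic correlations]
{An elementary bound for correlations of Gaussian analytic functions of Dirichlet type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30B20; Secondary 15A45, 60G15}

\begin{abstract}
Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ be orthonormal sequences in a complex
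Hilbert space $\calH$. We give a short proof of the estimate
\[
\sum_{l=2}^{+\infty}t^l\bigg|\sum_{j,k:j+k=l}
\frac{\langle x_j,y_k\rangle_\calH}{\sqrt{jk}}\bigg|^2
\le 2t\log\frac{1}{1-t},\qquad 0\le t<1.
\]
With an extra term $t$ on the right, this is the main theorem of Hedenmalm and
Shimorin on the correlation of two Gaussian analytic functions of Dirichlet
type. Their proof passes through a norm expansion on the bidisk. The present
one needs only the inequalities of Cauchy--Schwarz and Bessel, joined by the
identity $(j+k)/(jk)=1/j+1/k$. It applies to every matrix whose rows and
columns have length at most $1$, and in that generality the constant $2$ is
best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
The symbols $\D$ and $\Te$ stand for the open unit disk and its boundary, and
$\diff s$ is arc length on $\Te$, scaled to have total mass $1$. The indices
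$j,k$ always run over the positive integers. On a probability space $\Omega$
with expectation $\expect$, the inner product of $L^2(\Omega)$ is
$\langle\xi,\eta\rangle_\Omega:=\expect\,\xi\bar\eta$.

\subsection{Two Gaussian analytic functions and their correlation}
The monomials $j^{-1/2}z^j$ form an orthonormal basis in the Dirichlet space
$\calD_0$ of functions vanishing at the origin. Attaching independent standard
complex Gaussian coefficients to them produces the \emph{$\calD_0$-Gaussian
analytic function} ($\calD_0$-GAF). We consider two of these on one probability
space,
\begin{equation}
\Phi(z):=\sum_{j=1}^{+\infty}\frac{\alpha_j}{\sqrt j}\,z^j,\qquad
\Psi(z):=\sum_{k=1}^{+\infty}\frac{\beta_k}{\sqrt k}\,z^k,\qquad z\in\D,
\label{eq-GAF}
\end{equation}
and allow the sequence $\{\beta_k\}_k$ to depend on the sequence
$\{\alpha_j\}_j$ in any way. The \emph{analytic correlation}
$\expect\Phi(z)\Psi(z)$ can be as large as $\log\frac{1}{1-|z|^2}$ at
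individual points. Hedenmalm and Shimorin \cite{HS} discovered that its
quadratic mean over a circle is at most of the order of the square root of this
quantity. We obtain their result in the following form.

\begin{thm}
For any two $\calD_0$-GAFs $\Phi,\Psi$ as in \eqref{eq-GAF},
\[
\int_\Te|\expect\Phi(r\zeta)\Psi(r\zeta)|^2\diff s(\zeta)
\le 2r^2\log\frac{1}{1-r^2},\qquad 0\le r<1.
\]
\label{thm-GAF}
\end{thm}

This contains Theorem 1.7.2 of \cite{HS}, where the pair is assumed jointly
Gaussian and the bound is $2r^2\log\frac{1}{1-r^2}+r^2$. In particular,
the \emph{asymptotic variance} in the sense of McMullen \cite{McM},
\[
\sigma(f)^2:=\limsup_{r\to1^-}\frac{1}{\log\frac1{1-r^2}}
\int_\Te|f(r\zeta)|^2\diff s(\zeta),
\]
is at most $2$ for $f(z)=\expect\Phi(z)\Psi(z)$.

\subsection{Matrices and orthonormal systems}
Behind Theorem \ref{thm-GAF} is an inequality for the antidiagonal sums of an
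infinite matrix.

\begin{thm}
Suppose that the complex numbers $a_{j,k}$ satisfy
\begin{equation}
\sum_{k=1}^{+\infty}|a_{j,k}|^2\le1\quad\text{for each }j,\qquad
\sum_{j=1}^{+\infty}|a_{j,k}|^2\le1\quad\text{for each }k,
\label{eq-rowcol}
\end{equation}
and put
\begin{equation}
c_l:=\sum_{j,k:j+k=l}\frac{a_{j,k}}{\sqrt{jk}},\qquad l=2,3,4,\ldots.
\label{eq-cl}
\end{equation}
Then
\[
\sum_{l=2}^{+\infty}t^l|c_l|^2\le2t\log\frac{1}{1-t},\qquad 0\le t<1.
\]
\label{thm-matrix}
\end{thm}

Condition \eqref{eq-rowcol} holds for the matrix of any contraction on
$\ell^2$. It also holds for the inner products of two orthonormal systems,
which yields estimate (1) and Corollary 1.8.1 of \cite{HS}, again with a
smaller right-hand side.

\begin{cor}
If $\{x_j\}_j$ and $\{y_k\}_k$ are orthonormal systems in a complex Hilbert
space $\calH$, then
\[
\sum_{l=2}^{+\infty}t^l\bigg|\sum_{j,k:j+k=l}
\frac{\langle x_j,y_k\rangle_\calH}{\sqrt{jk}}\bigg|^2
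\le 2t\log\frac{1}{1-t},\qquad 0\le t<1.
\]
\label{cor-Hilb}
\end{cor}

These three statements are proved in Section \ref{sec-proofs}.

\subsection{The size of the constant}
A permutation constructed by Chase (see \cite[Theorem 1.7.3]{HS}) shows that
the supremum of $\sigma(f)^2$ over all analytic correlations is at least
$1.72$. We do not determine that supremum. For the larger class of matrices
in Theorem \ref{thm-matrix}, however, the constant $2$ is exact.

\begin{prop}
There is a matrix with the property \eqref{eq-rowcol} for which
\[
\sum_{l=2}^{+\infty}t^l|c_l|^2\ge2\log\frac{1}{1-t}-4,\qquad 0\le t<1.
\]
\label{prop-sharp}
\end{prop}

So an argument that lowers the constant for orthonormal systems has to use
more than the lengths of the rows and columns. The example is given in
Section \ref{sec-example}, and is not needed for the upper bounds.

\subsection{A comment on earlier work}
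The proof in \cite{HS} starts from an operator representation of the
correlation, which gives an area integral estimate for
$\expect\Phi(z)\Psi'(w)$. This is inserted in the diagonal norm expansion on
the bidisk from \cite{HS05}, of which the first term is kept. The step is
repeated with $\Phi$ and $\Psi$ interchanged, a Littlewood--Paley identity
removes the derivative, and the resulting error term is estimated by a further
integration. The orthonormal systems are then reached by way of contractions
on $L^2(\D)$. Diagonal norm expansions are also used to estimate asymptotic
variances in the recent work of Debnath and Hedenmalm \cite{DH}.

The ingredients of the proof below are classical. The Cauchy--Schwarz
inequality along antidiagonals is the usual way to see that restriction to the
diagonal is contractive from the Hardy space of the bidisk to the Bergman space
(for this fact, see, e.g., \cite[Lemma 18]{BBHOP}), and the first term of the
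expansion in \cite{HS05} encodes a weighted inequality of the same kind.
Summing one part of a bound by rows and the other by columns is familiar from
Schur's test \cite{Schur}, and corresponds to the interchange of $\Phi$ and
$\Psi$ in \cite{HS}. The observation made here is that if the unweighted
Cauchy--Schwarz inequality is applied to $c_l$ itself, the number of terms
supplies the factor that splits $1/(jk)$ into $1/j+1/k$. This makes all the
intermediate steps listed above unnecessary. We are not aware of an earlier
proof along these lines.

\section{Proofs of the bounds}
\label{sec-proofs}

\subsection{The estimate of the antidiagonal sums}

\begin{proof}[Proof of Theorem \ref{thm-matrix}]
The sum \eqref{eq-cl} has fewer than $l$ terms, so by the Cauchy--Schwarz
inequality,
\begin{equation}
|c_l|^2\le l\sum_{j,k:j+k=l}\frac{|a_{j,k}|^2}{jk}
=\sum_{j,k:j+k=l}\bigg(\frac1j+\frac1k\bigg)|a_{j,k}|^2.
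\label{eq-key}
\end{equation}
We multiply by $t^l$ and sum over $l$. All terms are nonnegative, and
$t^{j+k}$ is at most $t^{j+1}$ and at most $t^{k+1}$. Hence, by
\eqref{eq-rowcol},
\[
\sum_{l=2}^{+\infty}t^l|c_l|^2
\le\sum_{j=1}^{+\infty}\frac{t^{j+1}}{j}\sum_{k=1}^{+\infty}|a_{j,k}|^2
+\sum_{k=1}^{+\infty}\frac{t^{k+1}}{k}\sum_{j=1}^{+\infty}|a_{j,k}|^2
\le2t\log\frac{1}{1-t}.\qedhere
\]
\end{proof}

\begin{rem}
The same two lines work with any nonincreasing weights $w_l\ge0$ in place of
$t^l$, and give the bound $2\sum_j w_{j+1}/j$. For instance,
$\sum_{l=2}^{N}|c_l|^2\le2\sum_{j=1}^{N-1}1/j$ for every $N\ge2$.
\end{rem}

\subsection{Orthonormal systems and the analytic correlation}

\begin{proof}[Proof of Corollary \ref{cor-Hilb}]
By Bessel's inequality, the numbers $a_{j,k}:=\langle x_j,y_k\rangle_\calH$
satisfy \eqref{eq-rowcol}, so Theorem \ref{thm-matrix} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GAF}]
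The systems $\{\alpha_j\}_j$ and $\{\bar\beta_k\}_k$ are orthonormal in
$L^2(\Omega)$. For $z\in\D$, the series \eqref{eq-GAF} converge absolutely in
the norm of $L^2(\Omega)$, so we may multiply them and take expectations term
by term:
\[
\expect\Phi(z)\Psi(z)=\sum_{l=2}^{+\infty}z^l\sum_{j,k:j+k=l}
\frac{\langle\alpha_j,\bar\beta_k\rangle_\Omega}{\sqrt{jk}}.
\]
By Parseval's formula, the integral in the theorem equals the left-hand side in
Corollary \ref{cor-Hilb} with $x_j=\alpha_j$, $y_k=\bar\beta_k$, and $t=r^2$.
\end{proof}

\section{An extremal matrix}
\label{sec-example}

\subsection{Construction of the example}
For \eqref{eq-key} to be nearly an equality, $a_{j,k}/\sqrt{jk}$ should depend
only on $j+k$. This can be arranged with all rows and columns of length
exactly $1$.

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
We take
\[
a_{j,k}:=\bigg(\frac{2jk}{(j+k-1)(j+k)(j+k+1)}\bigg)^{\frac12}.
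\]
Fix $j$, and write $u_k:=\frac{1}{j+k-1}-\frac{1}{j+k}$, so that
$a_{j,k}^2=jk\,(u_k-u_{k+1})$. As $ku_{k+1}\to0$, summation by parts gives
\[
\sum_{k=1}^{+\infty}a_{j,k}^2=j\sum_{k=1}^{+\infty}u_k=1.
\]
The matrix is symmetric, so \eqref{eq-rowcol} holds. The $l-1$ terms in
\eqref{eq-cl} are all equal, whence
\[
c_l^2=\frac{2(l-1)}{l(l+1)}=\frac2l-\frac{4}{l(l+1)}.
\]
The last expression vanishes at $l=1$, so we may sum from there:
\[
\sum_{l=2}^{+\infty}t^lc_l^2
=2\sum_{l=1}^{+\infty}\frac{t^l}{l}-4\sum_{l=1}^{+\infty}\frac{t^l}{l(l+1)}
\ge2\log\frac1{1-t}-4.\qedhere
\]
\end{proof}

\begin{rem}
This matrix is not a contraction on $\ell^2$. Indeed, rows of length $1$ in a
contraction are mutually orthogonal, while here every entry is positive. The
example therefore does not come from a pair of orthonormal systems, and does
not improve on Chase's lower bound.
\end{rem}

\end{document}
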